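\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oF}{\overline{\FF}_q}
\newcommand{\tpi}{\tilde{\pi}}
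\newcommand{\Lau}[1]{#1(\!(1/t)\!)}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Eulerian values of Carlitz multiple polylogarithms]{The Eulerian values of Carlitz multiple polylogarithms at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Papanikolas and Yu gave a torsion criterion for a multizeta value, or a value of a Carlitz multiple polylogarithm at an algebraic point, to be a rational multiple of a power of the Carlitz period. We solve this criterion completely for multiple polylogarithms. For every $q$, in all depths and at all algebraic points, the Eulerian values form two explicit families. We also list the values that lie in the span of the zeta value and the power of the period of the same weight. Finally we extend their truncation theorem from depth one to arbitrary depth. This gives a lower bound for the true depth of a multizeta value, and the exact depth of a multiple polylogarithm at an algebraic point of the standard polydisc.
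\end{abstract}

\maketitle

\section{Introduction}

In this paper we find all algebraic points at which a Carlitz multiple polylogarithm takes an Eulerian value. The question is modelled on Euler's evaluations of the classical dilogarithm,
\[
\Li_2(1)=\pi^2/6,\qquad \Li_2(-1)=-\pi^2/12 .
\]
To list the algebraic points at which a classical multiple polylogarithm of weight $w$ is a rational multiple of $(2\pi\sqrt{-1})^w$ is beyond present transcendence theory. Over function fields the list turns out to be short.

Let $A=\FF_q[\theta]$ and $k=\FF_q(\theta)$, of characteristic $p$. Let $\bC$ be the Carlitz module, $\tpi$ a fundamental period of $\bC$, and $L_d=\prod_{j=1}^d(\theta-\theta^{q^j})$. For $\fs=(s_1,\dots,s_r)\in\NN^r$, of depth $r$ and weight $w=\sum s_i$, Chang \cite{C14} introduced the Carlitz multiple polylogarithm (CMPL)
\[
\Li_{\fs}(u_1,\dots,u_r)=\sum_{d_1>\dots>d_r\ge0}\frac{u_1^{q^{d_1}}\cdots u_r^{q^{d_r}}}{L_{d_1}^{s_1}\cdots L_{d_r}^{s_r}} .
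\]
A value is \emph{Eulerian} if it lies in $k\tpi^w$. Thakur's multizeta value $\zeta_A(\fs)$ is a $k$-linear combination of values of $\Li_\fs$ at integral points \cite{AT90,C14}. Carlitz \cite{Ca35} proved that $\zeta_A(w)$ is Eulerian when $w$ is \emph{even}, that is, divisible by $q-1$.

The main theorem of Chang, Papanikolas and Yu \cite[Thm.~2.5.2]{CPY} treats multizeta values and CMPL's together. Under a non-vanishing hypothesis, it translates a linear relation among such a value, a value of depth one and $\tpi^w$ into a relation in an $\mathrm{Ext}^1$-module. It also shows that such a relation forces the value at the truncated tuple $(s_2,\dots,s_r)$ to be Eulerian. For CMPL's this gives a torsion criterion \cite[\S4.3]{CPY}. When the point is $k$-rational and all $s_i$ are even, it gives an algorithm that tests one value at a time \cite[\S6.1]{CPY}.

Chang and Mishiba \cite{CM19} related the same torsion condition to the vanishing of $v$-adic CMPL's. Sufficient conditions for the independence of CMPL values were found by Mishiba \cite{M17} and by Chen and Harada \cite{CH21}. The span of the values at $(1,\dots,1)$ was determined in \cite{CCM23,IKLNP}. In the other direction, Lara Rodr\'iguez and Thakur \cite{LRT14} and Chen \cite{Ch17} constructed Eulerian and zeta-like families in every depth; see also \cite{CNP}. We know of no earlier determination of the algebraic points that satisfy the criterion, even in depth one.

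Our main result (Theorem~\ref{T:Main}) determines them all. Put
\[
\fe_n=(q-1,(q-1)q,\dots,(q-1)q^{n-1}),
\]
with $\fe_0$ empty. If $\Li_\fs$ converges at $\bu\in(\ok^\times)^r$, then the value is nonzero. It is Eulerian exactly when, for some power $P\ge 1$ of $p$, one of the following holds:
\begin{itemize}
\item[(I)] $\fs=P\fe_r$ and $u_1,\dots,u_r\in\FF_q^\times$;
\item[(II)] $\fs=P(1,\fe_{r-1})$, $u_2,\dots,u_r\in\FF_q^\times$, and $u_1=\lambda^P$ for a nonzero torsion point $\lambda$ of $\bC$.
\end{itemize}
That these values are Eulerian is essentially contained in the identities of \cite{LRT14,Ch17,CNP}. The new assertion is that there are no others. No hypothesis is made on the field of definition of $\bu$, on the parity of the $s_i$, or on the convergence or non-vanishing of other series.

We prove two further results. Theorem~\ref{T:Depth} extends the truncation theorem of \cite{CPY} to relations with values of any given depth. It applies to multizeta values, and for CMPL's it yields the exact depth. Theorem~\ref{T:Zeta} lists all CMPL values at algebraic points that lie in $k\zeta_A(w)+k\tpi^w$. We do not treat the conjectural list of Eulerian multizeta values in \cite[\S6.2]{CPY}, nor ratios of two arbitrary CMPL values.

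The passage from values to difference equations follows \cite{CPY} and rests on the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}. The work lies in solving these equations when the point is unknown. Induction on the depth leads to a single equation $g^{(1)}=Mg+F$ for a rational function $g(t)$. We examine it at the infinite place by counting zeros, with a derivation of a suitable subfield of $\ok$, and at the finite places by integrality.

In \S\ref{S:Prelim} we fix notation and state the main theorem, which is proved in \S\ref{S:Proof}. Depths are computed in \S\ref{S:Depth}, and zeta-like values are classified in \S\ref{S:Zeta}.

\section{Preliminaries and statement of the main result}\label{S:Prelim}

\subsection{Notation}
Let $\CC_\infty$ be the completed algebraic closure of $\FF_q(\!(1/\theta)\!)$, with absolute value $|\cdot|$. Let $\ok$ be the algebraic closure of $k$ in $\CC_\infty$, and $\cO$ the integral closure of $A$ in $\ok$. Put $\theta_j=\theta^{q^j}$ for $j\in\ZZ$. We have $|\tpi|=|\theta|^{q/(q-1)}$ and $|L_d|=|\tpi|^{q^d-1}$. The letter $P$ always denotes a power of $p$ with $P\geq1$.

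For a series or rational function $f$ in $t$, the twist $f^{(j)}$ is obtained by raising the coefficients to the power $q^j$. We write $\deg f$ for the degree in $t$, and $\|f\|_\rho$ for the multiplicative Gauss norm on $|t|=\rho$. Put
\[
\cR=\{B/a : B\in\ok[t],\ 0\ne a\in\FF_q[t]\}.
\]
This is the ring of rational functions whose finite poles lie in $\oF$. We write $f\doteq g$ if $f\in\FF_q(t)^\times g$. The group $\Aut(\ok/k)$ acts on coefficients, commutes with twisting and fixes each $\theta_j$.

Let $\Omega$ be the entire function of \cite[\S2.3]{CPY}. Its zeros are $\theta_1,\theta_2,\dots$, all simple, and
\[
\Omega^{(-1)}=(t-\theta)\Omega,\quad \Omega^{(d)}(\theta)=\frac1{\tpi L_d},\quad \|\Omega^{(d)}\|_\rho=|\tpi|^{-q^d}\quad(d\ge0,\ \rho\le|\theta|).
\]

The nonzero torsion points of $\bC$ are the numbers $\exp_\bC(\tpi b/a)$, where $a,b\in A$ are coprime, $a$ is monic and $0<|b|<|a|$. Such a point has absolute value $|\tpi b/a|\le|\theta|^{1/(q-1)}$. Those with the same $a$ are conjugate over $k$. See \cite[Chs.~3, 7]{Go96}.

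\subsection{Words and their values}
A \emph{word} $(\fs,\fQ)$ is a sequence of letters $(s_i,Q_i)$, $1\le i\le r$, with $s_i\in\NN$ and $0\ne Q_i\in\ok[t]$. Its \emph{tail} is obtained by deleting the first letter. We put $w_i=s_i+\dots+s_r$, $w=w_1$ and $w_{r+1}=0$. The \emph{value} of the word is
\[
\Li_\fs(\fQ)=\sum_{d_1>\dots>d_r\ge0}\ \prod_{i=1}^r\frac{Q_i^{(d_i)}(\theta)}{L_{d_i}^{s_i}} .
\]
We use the same formula for $Q_i\in\cR$. Define
\[
\eta_0=0,\qquad \eta_j=q\eta_{j-1}+\log\bigl(\|Q_j\|_1/|\tpi|^{s_j}\bigr).
\]
The word is \emph{convergent} if $\eta_1,\dots,\eta_r<0$. It is \emph{admissible} if moreover each nonempty prefix, including the word itself, has nonzero value.

The logarithm of the absolute value of the general term is at most a constant plus
\begin{equation}\label{E:Size}
\sum_{j<r}\eta_j\bigl(q^{d_j}-q^{d_{j+1}+1}\bigr)+\eta_rq^{d_r},
\end{equation}
with equality if the $Q_i$ are constants. The coefficients of the $\eta_j$ are non-negative, and the first nonzero one is at least $q^{d_1-r}$. So the series of a convergent word converges.

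\begin{lemma}\label{L:Nonzero}
If $\Li_\fs$ converges at $\bu\in(\ok^\times)^r$, then $(\fs,\bu)$ is admissible.
\end{lemma}

\begin{proof}
Take $d_i=r-i+D$ for $i\le j$ and $d_i=r-i$ for $i>j$. Since \eqref{E:Size} tends to $-\infty$ as $D\to\infty$, we get $\eta_j<0$. Then \eqref{E:Size} has a unique maximum, at $d_i=r-i$, so the value is nonzero. The same argument applies to each prefix.
\end{proof}

Let $H_n\in A[t]$ be the Anderson--Thakur polynomials and $\Gamma_n\in A$ the Carlitz factorials. One has $\|H_{s-1}\|_1<|\tpi|^s$, and the word with letters $(s_i,H_{s_i-1})$ has value $\Gamma_{s_1}\cdots\Gamma_{s_r}\zeta_A(\fs)$; see \cite{AT90} and \cite[\S4.1]{CPY}. This word is admissible, because multizeta values are nonzero \cite[Thm.~4]{T09}.

\subsection{Torsion words}
Let $M\in\ok(t)$ have positive degree and let $F\in\Lau{\ok}$. The equation $g^{(1)}=Mg+F$ has exactly one solution in $\Lau{\ok}$, namely
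\begin{equation}\label{E:Series}
g=-\sum_{d\ge0}\frac{F^{(d)}}{MM^{(1)}\cdots M^{(d)}},\qquad \deg g=\deg F-\deg M .
\end{equation}

\begin{lemma}\label{L:Poles}
If $M\in\ok[t]$, $F\in\cR$ and $g$ is rational, then $g\in\cR$.
\end{lemma}

\begin{proof}
Otherwise $g$ has a pole $\beta\notin\oF$ such that $\beta^q$ is not a pole. Then $g^{(1)}$ has a pole at $\beta^q$, whereas $Mg+F$ does not.
\end{proof}

\begin{definition}
The word $(\fs,\fQ)$ is \emph{torsion} if there are $f_1,\dots,f_r\in\ok(t)$ with
\begin{equation}\label{E:System}
f_i^{(1)}=F_i+Q_iF_{i+1}\quad(1\le i\le r),\qquad F_i:=(t-\theta)^{w_i}f_i,\quad F_{r+1}:=1 .
\end{equation}
The empty word is also called torsion.
\end{definition}

The $f_i$ are then unique and lie in $\cR$, and the tail is torsion. Clearing denominators gives the system of \cite[\S3.1]{CPY} with $b=0$. So the definition says that the extension class of \cite{CPY}, or the corresponding point of a $t$-module, is torsion.

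Twist \eqref{E:System} $d$ times and put $t=\theta$. Since $F_i(\theta)=0$ for $i\le r$, induction on $d$ gives
\begin{equation}\label{E:Truncated}
\frac{F_1^{(d)}(\theta)}{L_d^{w}}=\sum_{d>d_1>\dots>d_r\ge0}\ \prod_{i=1}^r\frac{Q_i^{(d_i)}(\theta)}{L_{d_i}^{s_i}} .
\end{equation}
We also note that
\begin{equation}\label{E:Bound}
\|Q_i\|_1\le|\tpi|^{s_i}\text{ for all }i\quad\Longrightarrow\quad\|F_i\|_1\le|\tpi|^{w_i}\text{ for all }i .
\end{equation}
Indeed, at the largest $i$ where the conclusion fails, we would have
\[
\|f_i^{(1)}\|_1=\|f_i\|_1^q>\|F_i\|_1>\|Q_iF_{i+1}\|_1,
\]
contrary to \eqref{E:System}.

\subsection{The two families}\label{SS:Families}
A word $(\fs,\bu)$ has \emph{type I} or \emph{type II} if it satisfies (I) or (II) of the introduction. Put
\[
G_n=\prod_{j=1}^n(t^{q^n}-\theta_j)=\prod_{j=0}^{n-1}(t-\theta_{-j})^{q^n},\qquad \Delta_n=\prod_{j=1}^n(t-t^{q^j})^{q^{n-j}} .
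\]
The polynomial $\varphi=(t-\theta)\prod_{j=1}^n(t^{q^{n+1}}-\theta_j)$ satisfies
\[
(t-\theta)^{q^{n+1}-1}\varphi=G_{n+1},\qquad \varphi^{(1)}=G_{n+1}+(t-t^{q^{n+1}})G_n^q .
\]
We have $\fe_{n+1}=(q-1,q\fe_n)$, and \eqref{E:System} may be raised to any power of $p$. By induction, $(P\fe_n,(1,\dots,1))$ is torsion with $F_1=(G_n/\Delta_n)^P$. Hence every word of type I is torsion, with $F_1\doteq G_n^P$.

Now $G_n^{(d)}(\theta)$ is $0$ for $d<n$ and $(L_d/L_{d-n})^{q^n}$ for $d\ge n$. So \eqref{E:Truncated} gives
\[
\Li_{(s,P\fe_n)}(u,1,\dots,1)=\Delta_n(\theta)^{-P}\sum_{d\ge0}u^{q^{d+n}}L_{d+n}^{P-s}L_d^{-Pq^n}.
\]
For $0<m<q$, the sum of $a^{m-q^{n+1}}$ over the monic $a\in A$ of degree $d$ is $(L_{d+n}/L_n)^mL_d^{-q^{n+1}}$; see \cite[\S5]{LRT14}. We obtain
\begin{align}
\Li_{P(1,\fe_n)}(x^P,1,\dots,1)&=\Delta_n(\theta)^{-P}\log_\bC(x)^{Pq^n}&&(|x|<|\tpi|),\label{E:Log}\\
\Li_{(q-m,q\fe_n)}(1,\dots,1)&=\Delta_n(\theta)^{-q}L_n^m\,\zeta_A(q^{n+1}-m)&&(0<m<q).\label{E:Zeta}
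\end{align}
The series $\Li_\fs$ is $\FF_q$-multilinear, and $\Li_\fs(\bu)^p=\Li_{p\fs}(u_1^p,\dots,u_r^p)$. So \eqref{E:Zeta} with $m=1$ shows that words of type I have Eulerian values, and \eqref{E:Log} shows the same for type II.

\subsection{The main theorem}

\begin{theorem}\label{T:Main}
Let $r\ge1$, $\fs\in\NN^r$ and $\bu\in(\ok^\times)^r$.
\begin{itemize}
\item[(a)] The word $(\fs,\bu)$ is torsion if and only if it has type I or type II.
\item[(b)] Suppose that $\Li_\fs$ converges at $\bu$. Then $\Li_\fs(\bu)\ne0$, and $\Li_\fs(\bu)$ is Eulerian if and only if $(\fs,\bu)$ has type I or type II.
\end{itemize}
\end{theorem}

By \cite[\S5.4]{C14}, a nonzero CMPL value at an algebraic point is either Eulerian or algebraically independent of $\tpi$.

\begin{corollary}
If $\Li_\fs$ converges at $\bu\in(\ok^\times)^r$ and $(\fs,\bu)$ has neither type, then $\Li_\fs(\bu)$ and $\tpi$ are algebraically independent over $k$.
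\end{corollary}

\begin{remark}
For $r=1$, part (a) describes the torsion points $(0,\dots,0,u)^{\mathrm{tr}}\neq0$ of $\bC^{\otimes s}(\ok)$. Either $s=P$ and $u^{1/P}$ is a torsion point of $\bC$, or $s=P(q-1)$ and $u\in\FF_q^\times$. For $q>2$ and $\bu\in(k^\times)^r$, only type I occurs, whatever the depth.
\end{remark}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}

We prove (a) by induction on $r$ in \S\S\ref{SS:TailI}--\ref{SS:TailII}. We may assume that the tail is empty or has one of the two types, and we study the first equation of \eqref{E:System}. Write $s=s_1$ and $u=u_1$.

\subsection{Two lemmas}

\begin{lemma}\label{L:Newton}
Let $g^{(1)}=Mg+F$, where $M\in\ok[t]$ is nonconstant and $g,F\in\cR$ are nonzero. Let $\rho_0\ge1$. Suppose that $M$ has at least one zero in $|t|\le\rho_0$, and that $F$ has no zero in $|t|>\rho_0$. Then $Mg$ has no zero in $|t|>\rho_0$.
\end{lemma}

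\begin{proof}
For $h\in\ok(t)^\times$, the function $\log\|h\|_\rho$ is continuous and piecewise linear in $\log\rho$. Its right slope $n_h(\rho)$ is the number of zeros minus the number of poles in $|t|\le\rho$. As $g$ has no pole in $|t|>1$,
\[
n_{g^{(1)}}(\rho)=n_g(\rho^{1/q})\le n_g(\rho)<n_{Mg}(\rho)\qquad(\rho\ge\rho_0).
\]
If $\|g^{(1)}\|_\rho>\|F\|_\rho$ for some $\rho\ge\rho_0$, then the norms of $g^{(1)}$ and $Mg$ agree near $\rho$, contradicting this inequality. So $\|g^{(1)}/F\|_\rho\le1$ for $\rho\ge\rho_0$.

In this range $n_{g^{(1)}}(\rho)\le\deg g<\deg F=n_F(\rho)$, so $\|g^{(1)}/F\|_\rho$ is strictly decreasing. For $\rho>\rho_0$ we therefore have $\|Mg\|_\rho=\|F\|_\rho$, and $n_{Mg}(\rho)$ is constant.
\end{proof}

\begin{lemma}\label{L:Integral}
Let $g,M\in\ok(t)$ and $u\in\ok$ satisfy $g^{(1)}=Mg+uE+E'$. Suppose that $M,E,E'\in\Lau{\cO}$, that $M$ and $E$ have leading coefficient $1$, and that $\deg M>0$. Then $u\in\cO$ and $g\in\Lau{\cO}$.
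\end{lemma}

\begin{proof}
Suppose that $|u|_v>1$ at a place $v$ of $\ok$ above a prime of $A$. By \eqref{E:Series}, the coefficient of $t^{\deg E-(d+1)\deg M}$ in $g$ has $v$-adic absolute value $|u|_v^{q^d}$. But the coefficients of a rational function grow at most geometrically. So $u\in\cO$, and \eqref{E:Series} gives the second assertion.
\end{proof}

\subsection{Tails that are empty or of type I}\label{SS:TailI}
Let the tail have index $P\fe_n$, where $n=r-1$. If $n=0$, let $P$ be the least power of $p$ with $P\ge s$. Put
\[
N=Pq^n,\qquad\alpha=\theta_{-n},
\]
so that $w=s+N-P$ and $(t-\alpha)^N=t^N-\theta^P$. After scaling by $\FF_q(t)^\times$, the first equation is
\begin{equation}\label{E:First}
f^{(1)}=(t-\theta)^wf+uG_n^P .
\end{equation}
The substitution $f=(G_n^P)^{(-1)}g$ turns it into
\begin{equation}\label{E:Reduced}
g^{(1)}=Mg+u,\qquad M=(t-\theta)^{s-P}(t-\alpha)^N .
\end{equation}
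We must decide when $g$ is rational.

\textbf{The case $s>P$.} Here $n\ge1$. A rational solution lies in $\cR$ by Lemma~\ref{L:Poles}. Then $Mg$ vanishes at $\theta$, contrary to Lemma~\ref{L:Newton} with $\rho_0=|\alpha|$. So the word is not torsion.

\textbf{The case $s=P$.} Write $u=x^P$. Since $\bC_t(y)=\theta y+y^q$, the solution of \eqref{E:Reduced} is
\begin{equation}\label{E:gx}
g_x=-\sum_{j\ge0}\bC_{t^j}(x)^P\,t^{-N(j+1)} .
\end{equation}
If $x$ is torsion, the coefficients are eventually periodic, so $g_x$ is rational. Conversely, if $g_x$ is rational, it lies in $\cR$. Its coefficients then span a finite $\FF_q$-vector space, so $x$ is torsion. Thus the word is torsion exactly when it has type II.

\subsection{The case $s<P$}\label{SS:Small}
Keep the notation of \S\ref{SS:TailI} and suppose that $g$ is rational, so that $f\in\cR$. Put $m=P-s$, so that $w=N-m$. Write $m=\mu m_0$, with $\mu$ a power of $p$ and $p\nmid m_0$. We have
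\begin{equation}\label{E:Range}
1\le N/p<w<N .
\end{equation}
For $n=0$ this follows from the choice of $P$, and for $n\ge1$ from $w>N-P\ge N/2$.

We shall prove that $P=qm$ and $u\in\FF_q$. Then $\fs=m\fe_{n+1}$ with $m$ a power of $p$, and the word has type I.

\textbf{Step 1: $Mg$ vanishes to order at least $w$ at $\alpha$.} If $n=0$, then $Mg=(t-\theta)^wf$. Let $n\ge1$. The poles of $g$ outside $\oF$ are among $\theta_{-1},\dots,\theta_{-n}$. By \eqref{E:Reduced}, $g^{(1)}$ has a pole of order at most $m$ at $\theta$, so $g$ has a pole of order at most $m$ at $\theta_{-1}$. As $M$ is regular at $\theta_{-j}$ for $j\ge1$, this bound passes successively to $\theta_{-2},\dots,\theta_{-n}=\alpha$.

\textbf{Step 2: $P\le q\mu$, and $Mg$ vanishes to order at least $N$ at $\alpha$.} For $\ell\in p^{\ZZ}$, let $K_\ell$ be the separable closure of $\FF_q(\alpha^\ell)$ in $\ok$. These fields have union $\ok$. The derivation $d/d(\alpha^\ell)$ of $K_\ell$ extends to a derivation $\partial_\ell$ of $K_\ell(t)$ with $\partial_\ell t=0$, whose kernel is $K_{p\ell}(t)$.

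Put $h=g^{(1)}$, $B=M^{(1)}$ and $\ell_0=\mu q^{n+1}$. Then $\ell_0<qN$, and
\[
B=(t^\mu-\alpha^{\ell_0})^{-m_0}(t^N-\alpha^{qN}),\qquad \frac{\partial_{\ell_0}B}{B}=\frac{m_0}{t^\mu-\alpha^{\ell_0}}\neq0 .
\]
So there is a largest $\ell$ with $u,h,B\in K_\ell(t)$, and $\ell\le\ell_0$. Write $\partial=\partial_\ell$. The equation $h^{(1)}=Bh+u^q$ shows that $\partial(Bh)=0$.

Suppose that $\ell<w$. The minimal polynomial of $\alpha$ over $K_\ell$ is $(t-\alpha)^{\max(\ell,1)}$, which has degree less than $w$. By Step 1, its square divides the numerator of $h-u=Mg$. Hence $h(\alpha)=u$ and $(\partial h)(\alpha)=\partial u$, and therefore
\[
(\partial B/B)(\alpha)=-\partial u/u\in K_\ell .
\]
If $\ell=\ell_0$, this gives $\alpha^\mu\in K_{\ell_0}$, which is false. If $\ell<\ell_0$, then $\partial B=0$, so $\partial h=\partial u=0$, against the maximality of $\ell$.

Thus $\ell\ge w$, and $\ell\ge N$ by \eqref{E:Range}. The inequality $\ell_0\ge N$ says that $q\mu\ge P$. Also $Mg$ lies in $K_N(t)$ and vanishes at $\alpha$, so it vanishes there to order at least $N$.

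\textbf{Step 3: $P=qm$.} The function $\phi=g/(t-\theta)^m$ has degree $-N$ and satisfies
\begin{equation}\label{E:phi}
(t-\theta^q)^m\phi^{(1)}=(t^N-\theta^P)\phi+u .
\end{equation}
Its poles outside $\oF$ are among $\theta_{-n},\dots,\theta_0$. It is regular at $\theta_{-n}$ by Step 2. If it is regular at $\theta_{j-1}$ with $j>-n$, then \eqref{E:phi} shows that it is regular at $\theta_j$. So $\phi\in\cR$.

By Lemma~\ref{L:Integral}, applied to \eqref{E:Reduced}, we have $\phi\in\Lau{\cO}$. Hence $a\phi\in\cO[t]$ for some nonzero $a\in\FF_q[t]$. All Laurent coefficients of $\phi$ at points of $\oF$ therefore lie in $\cO$.

The set $\Xi$ of poles of $\phi$ is nonempty, since $\deg\phi<0$. By \eqref{E:phi}, the map $\xi\mapsto\xi^q$ permutes $\Xi$ and preserves orders. Let $c_\xi$ be the leading coefficient of $\phi$ at $\xi$. Then
\begin{equation}\label{E:Leading}
(\xi^q-\theta^q)^mc_\xi^q=(\xi^{qN}-\theta^P)c_{\xi^q},\qquad
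\Bigl(\prod_{\xi\in\Xi}c_\xi\Bigr)^{q-1}=\prod_{\xi\in\Xi}\frac{\xi^N-\theta^P}{(\xi-\theta^q)^m}.
\end{equation}
The last product lies in $\oF(\theta)\cap\cO=\oF[\theta]$, so $P\ge qm$. Together with $P\le q\mu\le qm$, this gives $P=qm$ and $m=\mu$.

\textbf{Step 4: $u\in\FF_q$.} Now $M\in\ok(t^m)$. By \eqref{E:Series}, $\phi$ lies in $\ok(t^m)$ and so is an $m$-th power. Taking $m$-th roots in \eqref{E:phi}, we may assume that $m=1$, $P=q$ and $N=q^{n+1}$.

The last product in \eqref{E:Leading} is then a nonzero constant, so every $c_\xi$ is a unit of $\cO$. The first identity in \eqref{E:Leading} now forces $\xi^N=\xi$ and $c_{\xi^q}=c_\xi^q$.

Suppose that some pole $\xi$ has order $e\ge2$. Write
\[
\phi=c_\xi(t-\xi)^{-e}\bigl(1+y_\xi(t-\xi)+\cdots\bigr),
\]
and likewise at $\xi^q$. Then $y_\xi,y_{\xi^q}\in\cO$. Comparing the second terms of \eqref{E:phi} at $\xi^q$ gives
\[
y_{\xi^q}-y_\xi^q=1/(\xi^q-\theta^q)\notin\cO,
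\]
a contradiction. So $\phi=\sum_\xi c_\xi/(t-\xi)$. This function is fixed by twisting, so it lies in $\FF_q(t)$. By \eqref{E:phi}, $u=(t-t^N)\phi$ lies in $\FF_q$.

\subsection{Tails of type II}\label{SS:TailII}
Suppose that the tail has type II but not type I. We show that the word is not torsion. Let the tail have index $P(1,\fe_n)$ and first coordinate $\lambda^P$, and put $N=Pq^n$, so that $w=s+N$. By \S\ref{SS:TailI},
\[
F_2\doteq Eg_\lambda,\qquad E=\prod_{j=0}^n(t-\theta_{-j})^N .
\]

\begin{lemma}\label{L:NoSolution}
If $F\in\cR$ has no zero in $|t|>|\theta|^{1/q}$, then $f^{(1)}=(t-\theta)^wf+EF$ has no rational solution.
\end{lemma}

\begin{proof}
Put $f=E^{(-1)}g$. Then $g^{(1)}=(t-\theta)^s(t-\theta_{-n-1})^Ng+F$. If $g$ is rational, then $g\in\cR$, and the first term on the right vanishes at $\theta$. This contradicts Lemma~\ref{L:Newton} with $\rho_0=|\theta|^{1/q}$.
\end{proof}

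We apply the lemma to $F=ug_\lambda$. By Lemma~\ref{L:Newton}, applied to \eqref{E:Reduced} for the tail, $g_\lambda$ has no zero in $|t|>|\theta_{-n}|$. This settles the case $n\ge1$.

Let $n=0$. We claim that $\lambda$ has a conjugate of absolute value $|\theta|^{1/(q-1)}$. Write $\lambda=\exp_\bC(\tpi b/a)$, with $a$ of degree $d$ in $\theta$. We need a polynomial of degree $d-1$ that is prime to $a$.
\begin{itemize}
\item If some linear polynomial does not divide $a$, take its $(d-1)$-st power.
\item If $\theta^q-\theta$ divides $a$ and $d\ge3$, take any irreducible polynomial of degree $d-1$.
\item Otherwise $q=2$, $a=\theta^2+\theta$ and $\lambda=1$. The tail then has type I, which we excluded.
\end{itemize}

Being torsion is invariant under $\Aut(\ok/k)$, so we may assume that $|\lambda|=|\theta|^{1/(q-1)}$. Then no coefficient in \eqref{E:gx} is larger than the first, and $g_\lambda$ has no zero in $|t|>1$. Lemma~\ref{L:NoSolution} applies, and part (a) is proved.

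\subsection{Proof of Theorem~\ref{T:Main}(b)}\label{SS:Lift}
We adapt the argument of \cite[\S3]{CPY} so that only prefixes occur, since the other subwords of a convergent word need not be convergent.

We use the following form of \cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}. Let $\Phi$ be a square matrix over $\ok[t]$ with determinant $c(t-\theta)^e$, $c\in\ok^\times$. Let $\psi$ be a column of power series converging on $|t|\le1$, with $\psi^{(-1)}=\Phi\psi$. Then $\psi$ is entire, and every $\ok$-linear relation among the entries of $\psi(\theta)$ is the specialization of a $\ok[t]$-linear relation among the entries of $\psi$.

For a convergent word $(\fs,\fQ)$, put $\cL_0=1$ and
\[
\cL_j=\sum_{d_1>\dots>d_j\ge0}\ \prod_{i=1}^j(Q_i\Omega^{s_i})^{(d_i)},\qquad \psi_i=\Omega^{w_i}\cL_{i-1}\quad(1\le i\le r+1).
\]
These series converge on $|t|\le|\theta|$. The number $\tpi^{s_1+\dots+s_j}\cL_j(\theta)$ is the value of the prefix of length $j$. We have $\cL_j=\cL_j^{(1)}+Q_j\Omega^{s_j}\cL_{j-1}^{(1)}$. Hence, for any $F_i\in\ok(t)$,
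\begin{equation}\label{E:Twist}
\Bigl(\sum_{i=1}^{r+1}F_i\psi_i\Bigr)^{(-1)}=\sum_{i=1}^{r+1}(t-\theta)^{w_i}(F_i+Q_iF_{i+1})^{(-1)}\psi_i ,
\end{equation}
where $Q_{r+1}F_{r+2}$ is read as $0$. In particular the $\cL_j$ are entire, and the recursion gives $\cL_j(\theta_d)=\cL_j(\theta)^{q^d}$.

If the word is admissible, then $\psi_i$ vanishes to order exactly $w_i$ at every $\theta_d$ with $d\ge1$. The $w_i$ are distinct, so $\psi_1,\dots,\psi_{r+1}$ are linearly independent over $\ok(t)$.

For $Q\in\cR$ with $\|Q\|_1<|\tpi|^w$, put $\cL[Q]=\sum_{d\ge0}(Q\Omega^w)^{(d)}$. Its value at $\theta$ is $\Li_w(Q)/\tpi^w$.

\begin{proposition}\label{P:Lift}
Let $(\fs,\fQ)$ be admissible, let $Q$ be as above, and suppose that $\Li_\fs(\fQ)-\Li_w(Q)\in k\tpi^w$. Then the system obtained from \eqref{E:System} by subtracting $Q$ from the right side of the first equation has a solution in $\cR$.
\end{proposition}

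\begin{proof}
Choose $\kappa\in\FF_q(t)$ such that $z=\psi_{r+1}-\cL[Q]-\kappa$ vanishes at $\theta$. Let $a\in\FF_q[t]$ be a common denominator of $Q$ and $\kappa$. The column $(\psi_1,\dots,\psi_r,az)^{\mathrm{tr}}$ satisfies a triangular system of the above kind. Lifting the relation $(az)(\theta)=0$, we find $F_i\in\ok(t)$ with
\[
y:=\psi_{r+1}+\sum_{i\le r}F_i\psi_i=\cL[Q]+\kappa .
\]
Then $y^{(-1)}-y=Q^{(-1)}(t-\theta)^w\psi_1$. Comparing coefficients by means of \eqref{E:Twist} gives the required equations. The solution lies in $\cR$ by Lemma~\ref{L:Poles}.
\end{proof}

Part (b) follows from Lemma~\ref{L:Nonzero}, Proposition~\ref{P:Lift} with $Q=0$, part (a) and \S\ref{SS:Families}. \qed

\section{Applications to the depth of multizeta values and multiple polylogarithms}\label{S:Depth}

\subsection{The true depth}
The \emph{true depth} of a nonzero value of weight $w$ is the least $\delta$ such that it is a $\ok$-linear combination of values of convergent words of weight $w$ and depth at most $\delta$. Expanding the $Q_i$ in powers of $t$ shows that it is enough to use CMPL values at algebraic points.

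A \emph{block} is a nonempty word whose tail is torsion. Let $b(\fs,\fQ)$ be the least number of consecutive blocks into which $(\fs,\fQ)$ can be cut. For $\fQ=\bu\in(\ok^\times)^r$, Theorem~\ref{T:Main} says that a block is one letter, followed by nothing or by a word of type I or II. So $b(\fs,\bu)$ can be read off from the word.

\begin{theorem}\label{T:Depth}
\begin{itemize}
\item[(a)] If $(\fs,\fQ)$ is admissible, then $\Li_\fs(\fQ)$ has true depth at least $b(\fs,\fQ)$.
\item[(b)] If $\bu\in(\ok^\times)^r$ and $|u_i|<|\tpi|^{s_i}$ for all $i$, then $\Li_\fs(\bu)$ has true depth exactly $b(\fs,\bu)$.
\end{itemize}
\end{theorem}

The word of a multizeta value is torsion only if that value is Eulerian \cite[Thm.~4.2.2]{CPY}. So (a) has the following consequence. The case $\delta=1$ is the truncation theorem \cite[Cor.~4.4.3]{CPY}.

\begin{corollary}
Suppose that $\zeta_A(\fs)$ is a $\ok$-linear combination of multizeta values of the same weight and of depth at most $\delta$. Then $\fs$ is a concatenation of at most $\delta$ tuples, each consisting of one entry followed by an empty or Eulerian tuple.
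\end{corollary}

\subsection{Proof of Theorem~\ref{T:Depth}(a)}
By a module we mean a $\ok(t)$-space of functions stable under $y\mapsto y^{(-1)}$, or a quotient of two such spaces. Let $\cM_\delta$ be spanned by the functions $\psi_i$ with $i\le\delta+1$, attached to all convergent words of weight $w$. By \eqref{E:Twist} this is a module. Moreover $\cM_\delta/\cM_{\delta-1}$ is a sum of one-dimensional submodules, so it is semisimple.

For the given word, let $V_j$ be the span of $\psi_1,\dots,\psi_j$. Let $b_j$ be the least number of blocks for the prefix of length $j$, with $b_0=0$. We claim that
\begin{equation}\label{E:Claim}
\cM_\delta\cap V_{j+1}\not\subset V_j\quad\Longrightarrow\quad b_j\le\delta .
\end{equation}
For $\delta=0$ this holds because $\cM_0=V_1$. We use induction on $\delta$ and may assume $\delta,j\ge1$.

Choose a minimal submodule $Y\subset\cM_\delta\cap V_{j+1}$ that is not contained in $V_j$. Then $Y\cap V_j$ is the only maximal submodule of $Y$. Since $Y/(Y\cap\cM_{\delta-1})$ is semisimple, it follows that $Y\cap V_j\subset\cM_{\delta-1}$.

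Take $y=\sum_{i\le j+1}F_i\psi_i\in Y$ with $F_{j+1}=1$. By \eqref{E:Twist}, the element $y^{(-1)}-(t-\theta)^{w_{j+1}}y$ lies in $Y\cap V_j$. Its coefficient of $\psi_i$ is
\[
(t-\theta)^{w_i}(F_i+Q_iF_{i+1})^{(-1)}-(t-\theta)^{w_{j+1}}F_i .
\]
Let $i$ be the largest index with a nonzero coefficient, or $i=1$ if there is none. The vanishing of the later coefficients is the system \eqref{E:System} for the letters $i+1,\dots,j$. So the letters $i,\dots,j$ form a block. Also $b_{i-1}\le\delta-1$, trivially if $i=1$ and by induction otherwise. This proves \eqref{E:Claim}.

Now let $\Li_\fs(\fQ)$ have true depth $\delta$. Apply the theorem of \cite{ABP04} to the direct sum of the systems of all words in a relation that expresses this. We obtain $\sum_ip_i\psi_i\in\cM_\delta$, with $p_i\in\ok[t]$ and $p_{r+1}(\theta)=1$. By \eqref{E:Claim}, $b_r\le\delta$. \qed

\subsection{Proof of Theorem~\ref{T:Depth}(b)}
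Call a sequence \emph{elementary of weight $n$} if it has the form
\[
d\mapsto F^{(d)}(\theta)/L_d^n,\qquad F\in\cR,\quad\|F\|_1\le|\tpi|^n .
\]
Such sequences of a fixed weight can be added, and weights add under multiplication.

Consider a word of type I or II with letters $(n_i,v_i)$, $1\le i\le e$. Let $T_d$ be the unipotent matrix of size $e+1$ whose only nonzero entries off the diagonal are $v_i^{q^d}/L_d^{n_i}$, in positions $(i,i+1)$. Put $\Pi_d=T_{d-1}\cdots T_0$, with $\Pi_0$ the identity. The $(i,j+1)$ entry of $\Pi_d$ is the sum \eqref{E:Truncated} for the letters $i,\dots,j$.

Every such subword again has type I or II. By \eqref{E:Truncated} and \eqref{E:Bound}, this entry is elementary of weight $n_i+\dots+n_j$. The same then holds for the entries of $\Pi_{d+1}^{-1}=(T_d\Pi_d)^{-1}$. For $d>d'$, the sum
\[
\sum_{d>d_1>\dots>d_e>d'}\ \prod_{i=1}^e v_i^{q^{d_i}}L_{d_i}^{-n_i}
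\]
is the corner entry of $\Pi_d\Pi_{d'+1}^{-1}$. It is thus a finite sum of products $x_dy_{d'}$, where $x$ and $y$ are elementary of total weight $\sum n_i$.

Cut $(\fs,\bu)$ into $\delta=b(\fs,\bu)$ blocks, and sum over the indices in the tail of each block in this way. For the last block use $\Pi_d$ alone. Absorb the factors $x$ and $y$ into the first letters of the adjacent blocks. This writes $\Li_\fs(\bu)$ as a finite sum of values $\Li_{\fs'}(\fQ')$ of weight $w$ and depth $\delta$, with $Q_i'\in\cR$ and $\|Q_i'\|_1<|\tpi|^{s_i'}$. So the true depth is at most $\delta$, and (a) gives equality. \qed

\section{Zeta-like values of multiple polylogarithms}\label{S:Zeta}

\subsection{The setting and result}
We now solve the criterion of \cite{CPY} for CMPL's when the value of depth one is $\zeta_A(w)$.

\begin{theorem}\label{T:Zeta}
Suppose that $\Li_\fs$ converges at $\bu\in(\ok^\times)^r$. Then $\Li_\fs(\bu)\in k\zeta_A(w)+k\tpi^w$ if and only if $\fs=(s,P\fe_{r-1})$ for some power $P$ of $p$, $u_2,\dots,u_r\in\FF_q^\times$, and one of the following holds:
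\begin{itemize}
\item[(a)] $s<P$, $P$ divides $qs$, and $u_1\in\FF_q^\times$;
\item[(b)] $s=P$ and $u_1=x^P$, where $\bC_a(x)=\bC_b(1)$ for some $a,b\in\FF_q[t]$ with $a\ne0$.
\end{itemize}
\end{theorem}

In particular, $\zeta_A(n)$ is a $k$-multiple of a single value of $\Li_n$ at an algebraic point only if the prime-to-$p$ part of $n$ is less than $q$.

\subsection{A congruence for Anderson--Thakur polynomials}
Put $t_j=t^{q^j}$ and $D_i(t)=\prod_{j=0}^{i-1}(t_i-t_j)$. Let $L_d(t)$ and $\Gamma_n(t)$ be obtained by replacing $\theta$ with $t$. By the definition of $H_{n-1}$ (see \cite[\S4.1]{CPY}), the functions $\cH_n=H_{n-1}/\Gamma_n(t)$ satisfy
\begin{equation}\label{E:AT}
\sum_{n\ge1}\cH_nx^{n-1}=\Bigl(1-\sum_{i\ge0}\frac{G_i}{D_i(t)}x^{q^i}\Bigr)^{-1}.
\end{equation}
We have $\Li_n(\cH_n)=\zeta_A(n)$. Also $\|\cH_n\|_{|\theta|}\le1$, because $\|G_i/D_i(t)\|_{|\theta|}=1$.

Put $\epsilon=\theta-t$ and embed $\FF_q(t)[\theta]$ in $\FF_q(t)[\![\epsilon]\!]$, so that $\theta_j=t_j+\epsilon^{q^j}$. We call the elements of $\FF_q(t)$ constants. Define
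\[
\omega_d=\lim_{J\to\infty}\frac{\prod_{d<j\le J}(t-\theta_j)}{L_J(t)}=\frac1{L_d(t)}\prod_{j>d}\Bigl(1-\frac{\epsilon^{q^j}}{t-t_j}\Bigr).
\]
Then $\omega_d=(t-\theta_{d+1})\omega_{d+1}$. The next lemma refines the interpolation of power sums in \cite{AT90}.

\begin{lemma}\label{L:Flat}
For $d\ge0$ and $n\ge1$, the series $\omega_d^n\cH_n^{(d)}$ is constant modulo $\epsilon^n$.
\end{lemma}

\begin{proof}
Put $\cE(x)=\sum_ie_ix^{q^i}$, where $e_i=G_i^{(d)}\omega_d^{q^i}/D_i(t)$. By \eqref{E:AT}, our series is the coefficient of $x^{n-1}$ in $\cE'/(1-\cE)$. Consider
\[
R_J(T)=\prod_{d<j\le J}(T-\theta_j)\Big/\prod_{0\le j\le J}(T-t_j).
\]
For $J\ge d+i$, its residue at $T=t_i$ is
\[
\frac{G_i^{(d)}}{D_i(t)}\biggl(\frac{\prod_{d<j\le J-i}(t-\theta_j)}{L_{J-i}(t)}\biggr)^{q^i},
\]
which tends to $e_i$ as $J\to\infty$. For $d<i\le J$ the residue is divisible by $t_i-\theta_i=-\epsilon^{q^i}$.

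If $a\in\FF_q[T]$ is monic of degree $d$, the finite residues of $aR_J$ have sum $1$. In the limit we get $\cE(a(t))=1$. Also the coefficient of $\epsilon^j$ in $\cE(x)$ is a polynomial in $x$ of degree at most $\max(q^d,j)$. Therefore
\[
1-\cE(x)=U(x)\prod_a\bigl(1-x/a(t)\bigr),
\]
where $U\equiv1$ modulo $\epsilon$ and the coefficient of $\epsilon^j$ in $U$ has degree at most $j$ in $x$. The coefficient of $x^{n-1}$ in $U'/U$ is thus divisible by $\epsilon^n$. Logarithmic differentiation in $x$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Zeta}}
In case (a), $(q/P)\fs=(q-m,q\fe_{r-1})$ with $0<m<q$, and \eqref{E:Zeta} shows that the value is a $\ok$-multiple of $\zeta_A(w)$. The multiplier is purely inseparable over $k$ and lies in $\FF_q(\!(1/\theta)\!)$, so it lies in $k$. In case (b) we have $\log_\bC(x)\in k\log_\bC(1)+k\tpi$ and $\log_\bC(1)^w=\zeta_A(w)$, and we apply \eqref{E:Log}.

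For the converse we may assume, by Theorem~\ref{T:Main}, that the value is not Eulerian. Then $q-1$ does not divide $w$, and in particular $q>2$. Write $s=s_1$, $u=u_1$ and $\cH=\cH_w$. Convergence gives $|u|<|\tpi|^s$. By Proposition~\ref{P:Lift} the tail is torsion, and there are $c\in\FF_q(t)$ and $f\in\cR$ with
\begin{equation}\label{E:WithH}
f^{(1)}=F_1+uF_2-c\cH,\qquad F_1=(t-\theta)^wf .
\end{equation}
We use the notation $n$, $P$, $N$ of \S\ref{SS:TailI} or \S\ref{SS:TailII}, according to the type of the tail. After scaling, $F_2=G_n^P$ or $F_2=Eg_\lambda$.

\textbf{Step 1: $w\le N$.} Suppose that $w>N$. Then the tail is nonempty and $F_2(\theta)=0$. We first arrange that $F_2$ has exactly $N$ zeros on the circle $|t|=|\theta|$. By \S\ref{SS:TailII}, this is automatic unless the tail has type II and $n=0$.

In that case choose $\sigma\in\Aut(\ok/k)$ with $|\lambda^\sigma|=|\theta|^{1/(q-1)}$. If $|u^\sigma|>|u|$, then by \eqref{E:gx} the function $F=(ug_\lambda)^\sigma-ug_\lambda$ has no zero in $|t|>1$. But $f^\sigma-f$ solves the equation of Lemma~\ref{L:NoSolution}, a contradiction. So $|u^\sigma|\le|u|$, and we replace \eqref{E:WithH} by its conjugate. Only this equation and the bound on $|u|$ are used in the rest of the step.

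Write $\|\cdot\|=\|\cdot\|_{|\theta|}$ and $X=\Omega^wuF_2$. By \eqref{E:Bound}, $\|X\|_1<1$. By \eqref{E:WithH}, the function
\begin{equation}\label{E:kappa}
\kappa=\Omega^wF_1+X+\sum_{d\ge1}X^{(d)}-c\,\cL[\cH]
\end{equation}
is fixed by twisting. A nonzero $\FF_q[t]$-multiple of it converges on $|t|\le1$, so $\kappa\in\FF_q(t)$.

Comparing coefficients gives $\|X^{(d)}\|\le\|X\|_1^{q^d-1}\|X\|$. So the sum over $d\ge1$ has norm less than $\|X\|$. The same inequality for $\Omega^w\cH$ gives $\|\cL[\cH]\|\le|\tpi|^{-w}$. Evaluating \eqref{E:kappa} at $\theta$, we get
\[
\bigl|\kappa(\theta)+c(\theta)\zeta_A(w)\tpi^{-w}\bigr|<\|X\| .
\]
Now $|\zeta_A(w)|=1$, and $|\tpi|^w$ is not an integral power of $|\theta|$. So there is no cancellation, and each of the two terms is smaller than $\|X\|$.

Since $\|\kappa\|=|\kappa(\theta)|$ and $\|c\|=|c(\theta)|$, equation \eqref{E:kappa} yields $\|F_1+uF_2\|<\|uF_2\|$. Hence $F_1$ and $F_2$ have the same number of zeros on $|t|=|\theta|$. As $(t-\theta)^w$ divides $F_1$, we get $w\le N$, a contradiction.

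So the tail is empty or has type I, and $s\le P$.

\textbf{Step 2: the case $s=P$.} Write $u=x^P$. Taking $N$-th roots in \eqref{E:Log} shows that $\log_\bC(x)$, $\log_\bC(1)$ and $\tpi$ are linearly dependent over $\ok$. By Yu's theorem \cite{Yu97}, Carlitz logarithms of algebraic numbers that are linearly dependent over $\ok$ are so over $k$. Since $q>2$, the numbers $\log_\bC(1)$ and $\tpi$ are independent over $k$. Hence $\log_\bC(x)\in k\log_\bC(1)+k\tpi$. Clearing denominators and applying $\exp_\bC$ gives (b).

\textbf{Step 3: the case $s<P$.} Let $m=P-s=\mu m_0$ as in \S\ref{SS:Small}. Suppose that $u^\sigma\ne u$ for some $\sigma\in\Aut(\ok/k)$. Then $f^\sigma-f$ solves \eqref{E:First} with $u^\sigma-u$ in place of $u$. By \S\ref{SS:Small} this makes $w$ even, which we excluded.

So $u$ is purely inseparable over $k$, and it is integral by Lemma~\ref{L:Integral}. The hypothesis and condition (a) are unchanged when the value is raised to a power of $p$. We may therefore assume that $u\in A$. Then $f\in\FF_q(t)[\theta]$ by \eqref{E:Series}.

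Put $Y_d=\omega_d^wF_1^{(d)}$. By \eqref{E:WithH},
\[
Y_{d+1}-Y_d=\omega_d^w(uG_n^P-c\cH)^{(d)} .
\]
Modulo $\epsilon^w$ we have $Y_0\equiv0$, and $Y_d$ is constant for large $d$. The terms with $\cH$ are constant by Lemma~\ref{L:Flat}. For $d<n$, the polynomial $(G_n^P)^{(d)}$ is divisible by $\epsilon^N$. For $d\ge n$,
\[
\omega_d^N(G_n^P)^{(d)}=\omega_{d-n}^N\equiv L_{d-n}(t)^{-N}\pmod{\epsilon^N}.
\]
Since $w=N-m$, it follows that for large $D$ the sum
\begin{equation}\label{E:Jet}
\sum_{d=n}^D L_{d-n}(t)^{-N}u^{q^d}\omega_d^{-m}
\end{equation}
is constant modulo $\epsilon^w$.

Let $\ell$ be the largest power of $p$ such that $\ell\le q\mu$ and $u=v^\ell$ with $v\in A$. The terms of \eqref{E:Jet} with $d>n$ are series in $\epsilon^{\ell q^{n+1}}$. The term with $d=n$ is a nonzero constant times $1+\beta\epsilon^{\ell q^n}+\cdots$, where
\[
\beta=\Bigl(\frac{v'(t)}{v(t)}\Bigr)^{\ell q^n}+\begin{cases}0&\text{if }\ell<q\mu,\\ m_0(t-t_{n+1})^{-\mu}&\text{if }\ell=q\mu.\end{cases}
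\]
In the first case $v'\ne0$. In the second case the first summand is a $p\mu$-th power in $\FF_q(t)$ and the second is not. So $\beta\ne0$, and $\ell q^n\ge w$. By \eqref{E:Range}, $\ell\ge P$.

Thus $P$ divides $q\mu$, and so it divides $qs$. In particular $s\le P-P/q$, whence $|u|<|\tpi|^s\le|\theta|^P$. As $u$ is a $P$-th power in $A$, it lies in $\FF_q^\times$. This is (a). \qed

\end{document}
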